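# The multiplicity of a pair of ideals and Thom's $A_f$ condition

Claude

*Autonomous unpublished manuscript*

## Introduction

In [4] Gaffney studied families of functions $f_y(z)=F(y,z)$ whose critical locus $\Sigma=V(I)$ is a family of isolated complete intersection singularities (ICIS) containing the parameter space $Y$. His main result, Theorem 4.5 of [4], has two parts. If Thom's $A_F$ condition holds for the open stratum along $Y$, then the multiplicity of the pair $(J(f_y),I_y)$ is constant. Conversely, if this multiplicity is constant, then the open stratum, $\Sigma-Y$ and $Y$ form an $A_F$ stratification. For isolated critical points this is the theorem of Lê and Saito [9] and Teissier [13]. We give a short proof of Gaffney's theorem, under the same hypotheses and for ICIS of any dimension.

The proof in [4] applies the multiplicity-polar theorem ([3], [5]) three times. It also uses the genericity of the $A_f$ condition, Pellikaan's description of the germs with $J(f)=I$ [12], and a lemma of Gaffney and Massey on conormal spaces of complete intersections [6]. Its hardest step is to obtain Whitney's condition A for $(\Sigma-Y,Y)$, which is done on an auxiliary polar variety. I know of no other proof of the theorem. Among later criteria for $A_f$, Massey's [10] is expressed through vanishing cycles, and that of Gaffney and Rangachev [7] concerns functions which are submersions off $Y$.

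The present proof uses none of these results. Besides elementary local analytic geometry, it needs the Poincaré–Lelong formula and the extension of holomorphic functions across codimension two on a normal space.

In section 1 we write the multiplicity of the pair as an integral over a spherical shell (Proposition 1.2). In a family this integral is continuous and integer valued, hence constant (Theorem 1.3). Computing multiplicities with currents is a well established method; see [2] for Segre numbers and [1] for the Buchsbaum–Rim multiplicity. The telescoping sum in our computation is the counterpart, for forms, of the one Gaffney uses for mixed polar varieties in [5].

In section 2 we describe $F$ along $\Sigma$, starting from Pellikaan's observation that $F\in I^2$.

In section 3 we prove the theorem (Theorem 3.2). As in [4], we pass through the condition that the $z$-partials of $F$ generate $I$ off $Y$, and we count dimensions on their normalized blowup. That count, and the chain rule calculation which follows it, go back to Teissier's principle of specialization and his idealistic Bertini theorem ([13], [14]). The additional idea is that the relation $\partial F/\partial y_i\in\mathfrak m_YI$ deals with all the points of the blowup which that calculation does not reach. This gives $A_F$ for the open stratum directly, and Whitney's condition A for $\Sigma-Y$ follows by taking limits.

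## 1. Conservation of the multiplicity of a pair

We begin with a lemma on subideals of a complete intersection. Its second part is the classical fact that such an ideal has no proper reduction ([11]; compare [4], Lemma 4.3).

**Lemma (1.1)** *Let $g:(\mathbf C^m,x)\to(\mathbf C^p,0)$ have zero set of codimension $p\ge1$, and let $h=Ag$, where $A$ is a matrix of holomorphic germs. Let $I$ and $J$ be the ideals generated by the components of $g$ and of $h$.*

1) *The limits of $h/|g|$ along sequences tending to $x$ off $V(I)$ are exactly the vectors $A(x)v$ with $|v|=1$.*

2) *The following are equivalent: $J=I$; $|g|\le C|h|$ near $x$ for some constant $C$; $A(x)$ is injective.*

**Proof.** The restriction of $g$ to a general $p$-plane through $x$ is finite, hence open. So $g/|g|$ takes every unit value in every neighborhood of $x$, which gives 1).

If $J=I$, the inequality holds. The inequality and 1) show that $A(x)$ is injective. If $A(x)$ is injective, then $A$ has a holomorphic left inverse, so $J=I$. $\square$

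We now recall the multiplicity of a pair, as defined by Kleiman and Thorup [8] and used in [4]. Let $U\subset\mathbf C^{n+1}$ be a ball, and let
$$J=(h_0,\dots,h_n)\subset I=(g_1,\dots,g_p)$$
be ideal sheaves on $U$. Assume that $1\le p\le n+1$, that $V(I)$ has codimension $p$ or is empty, and that $J=I$ outside a finite set $Z$. (The usual requirement is that $I$ be integral over $J$ off $Z$, that is, that $|g|\le C|h|$ locally there. By Lemma 1.1 this is the same.)

Let $W\subset U\times\mathbf P^{p-1}\times\mathbf P^n$ be the closure of the graph of $([g],[h])$, and let $T$ and $S$ be homogeneous coordinates on the two projective factors. On the chart $T_iS_j\ne0$ of $W$ we have
$$g=g_i\,T/T_i,\qquad h=h_j\,S/S_j,$$
and $h_j/g_i$ is holomorphic because $J\subset I$. These quotients define an effective Cartier divisor $D$ on $W$, lying over $Z$. Let $D_x$ be its part over $x$, a compact cycle of dimension $n$.

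Write $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$. The Fubini–Study forms $\alpha=dd^c\log|T|^2$ and $\beta=dd^c\log|S|^2$ represent the two hyperplane classes. The multiplicity of the pair at $x$ is
$$e(J,I,x)=\int_{D_x}\Omega,\qquad\text{where}\quad\Omega=\sum_{j=0}^n\alpha^j\wedge\beta^{n-j}.$$
It is a sum of intersection numbers, so it is an integer.

**Proposition (1.2)** *In this situation:*

1) *$e(J,I,x)\ge0$, with equality if and only if $J=I$ at $x$.*

2) *Let $\varphi=\log(|h|^2/|g|^2)$. If $\chi$ is a smooth function with compact support in $U$, equal to $1$ near $Z$, then*
$$\sum_{x\in U}e(J,I,x)=\int_W\varphi\,dd^c\chi\wedge\Omega .$$

**Proof.** On the chart $T_iS_j\neq0$,
$$\varphi=\log|h_j/g_i|^2+\log|S/S_j|^2-\log|T/T_i|^2. \tag{$*$}$$

1) Each number $\int_{D_x}\alpha^j\wedge\beta^{n-j}$ is nonnegative. If $D_x\ne0$, one of them is positive, because $\alpha+\beta$ is a Kähler form on $\mathbf P^{p-1}\times\mathbf P^n$ and so $\int_{D_x}(\alpha+\beta)^n>0$. Thus $e(J,I,x)=0$ exactly when $D_x=0$.

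If $J=I$ at $x$, then $D_x=0$. If $D_x=0$, then $(*)$ shows that $\varphi$ is bounded near the compact fiber of $W$ over $x$. Hence $|g|\le C|h|$ near $x$. This gives $J=I$ at $x$, by Lemma 1.1 if $x\in V(I)$ and trivially otherwise.

2) The Poincaré–Lelong formula says that $dd^c\log|s|^2$ is the current of integration over the divisor of the holomorphic function $s$. It holds on reduced spaces such as $W$, as one sees by pulling back to a resolution. So $(*)$ gives $dd^c\varphi=[D]+\beta-\alpha$. Evaluate this current on $\chi\Omega$. Since $\Omega$ is closed, we get
$$\int_W\varphi\,dd^c\chi\wedge\Omega=\int_D\Omega+\int_W\chi\,(\beta^{n+1}-\alpha^{n+1}).$$
The forms $\alpha$ and $\beta$ are pulled back from spaces of dimension at most $n$, so $\alpha^{n+1}=\beta^{n+1}=0$. $\square$

Next we let the pair vary with a parameter $y\in\mathbf C^k$. A subscript $y$ denotes restriction to $y\times\mathbf C^{n+1}$. We say that $I=(g_1,\dots,g_p)\subset\mathcal O_{\mathbf C^k\times\mathbf C^{n+1},0}$ *defines a family of ICIS* of dimension $d=n+1-p$ if $V(I_0)$ has dimension $d$ and $d_zg$ has rank $p$ on $V(I_0)-0$. We take representatives so small that every nonempty $V(I_y)$ has dimension $d$.

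If $J\subset I$ is generated by the components of $h=Ag$, then
$$J=I\text{ at }(y,z)\iff J_y=I_y\text{ at }z. \tag{$**$}$$
Indeed, on $V(I)$ both sides say that $A(y,z)$ is injective, by Lemma 1.1. Off $V(I)$ both say that $h(y,z)\ne0$.

**Theorem (1.3)** *Suppose $I$ defines a family of ICIS, $J=(h_0,\dots,h_n)\subset I$, and $J_0=I_0$ off the origin. Let $U$ be a sufficiently small ball about $0\in\mathbf C^{n+1}$. Then for all $y$ near $0$ we have $J_y=I_y$ outside a finite subset of $U$, and*
$$\sum_{z\in U}e(J_y,I_y,z)=e(J_0,I_0,0).$$

**Proof.** Let $K\subset U$ be a smaller closed ball about $0$, and let $G=U-K$. For $U$ small, the compact set $0\times\overline G$ misses two closed sets: the support of $I/J$, by $(**)$, and the set of points of $V(I)$ where $d_zg$ has rank less than $p$. So $Y'\times G$ misses them too, for a small ball $Y'$ about $0\in\mathbf C^k$. For $y\in Y'$, the support of $I_y/J_y$ in $U$ is then a compact analytic set, hence finite.

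Fix $\chi$ with compact support in $U$ and equal to $1$ near $K$. By Proposition 1.2, the sum in the statement equals $\int_{W_y}\varphi\,dd^c\chi\wedge\Omega$, where $W_y$ is the space attached to $(J_y,I_y)$. Only the part of $W_y$ over the compact set $\operatorname{supp}dd^c\chi\subset G$ contributes.

In $Y'\times G$ the space $V(I)$ is smooth and submersive over $Y'$. So the blowup of $Y'\times G$ along $V(I)$ is a manifold, submersive over $Y'$, whose fibers are the blowups of $G$ along the $V(I_y)$. Since $J=I$ here, both $[g]$ and $[h]$ are holomorphic on this manifold, $\varphi$ is smooth on it, and its fiber over $y$ is the part of $W_y$ over $G$.

We are therefore integrating one smooth form, with support proper over $Y'$, along the fibers of a submersion. The result is continuous in $y$. It is an integer, so it is constant. $\square$

## 2. Functions singular along a family of ICIS

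For the rest of the paper we adopt the hypotheses of Theorem 4.5 of [4].

*Setup.* Let $X$ be a small neighborhood of $0$ in $\mathbf C^k\times\mathbf C^{n+1}$, and let $Y=X\cap(\mathbf C^k\times0)$, with ideal $\mathfrak m_Y$. Let $F:X\to\mathbf C$ be a nonzero holomorphic function vanishing on $Y$, and put $f_y=F(y,\cdot)$. Write $J(F)$ for the Jacobian ideal, and $J_z(F)$ for the ideal generated by the functions $h_j=\partial F/\partial z_j$, $0\le j\le n$. We assume:

- the critical set of $F$ is $\Sigma=V(I)$, where $I=(g_1,\dots,g_p)$ defines a family of ICIS of dimension $d$;
- every component of $\Sigma$ contains $Y$;
- $J(F)=I$ off $Y$.

We always have $J_z(F)\subset I$. For $d\ge1$ this follows from the next lemma. For $d=0$ we have $\Sigma=Y$, and $I$ need not be radical. In that case the inclusions $J(f_y)\subset I_y$ are presupposed in speaking of the multiplicity of the pair, and they give $J_z(F)\subset I$ because $\mathcal O_X/I$ is free over $\mathcal O_Y$.

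By a *limiting hyperplane* at $x\in\Sigma$ we mean a limit of hyperplanes $\ker dF(x_\nu)$, where $x_\nu\to x$ in $X-\Sigma$.

**Lemma (2.1)** *Suppose $d\ge1$.*

1) *$F\in I^2$, and $\partial F/\partial y_i\in\mathfrak m_YI$ for all $i$.*

2) *$\Sigma-Y$ is smooth, and the limiting hyperplanes at $x\in\Sigma-Y$ are exactly the hyperplanes containing $T_x\Sigma$.*

**Proof.** 1) The subset of $\Sigma$ where $d_zg$ has rank less than $p$ meets $\{y=0\}$ at most in the origin, so it has dimension at most $k<k+d$. Thus the complete intersection $\Sigma$ is generically smooth, hence reduced.

The function $F$ is locally constant on its critical set, so it vanishes on $\Sigma$, and $F=\sum b_ig_i$. On $\Sigma$ we have $0=dF=\sum b_i\,dg_i$, so the $b_i$ vanish on a dense subset of $\Sigma$ and lie in $I$. Hence $F=\sum H_{ij}g_ig_j$ with $H$ symmetric, and
$$dF=\sum_i g_i\,\omega_i,\qquad \omega_i=\sum_j\,(2H_{ij}\,dg_j+g_j\,dH_{ij}).$$
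Since $Y\subset\Sigma$, the $g_j$ and their $y$-derivatives lie in $\mathfrak m_Y$. This proves 1).

2) At $x\in\Sigma-Y$ we have $J(F)=I$, so the $p$ covectors $\omega_i(x)$ are independent by Lemma 1.1. They lie in the span of the $p$ covectors $dg_j(x)$. So the latter are independent, $\Sigma$ is smooth at $x$, and the $\omega_i(x)$ form a basis of its conormal space. By part 1) of Lemma 1.1, the limits of the directions $[dF]$ at $x$ are exactly the directions in this space. $\square$

## 3. Condition $A_f$

Since $F$ vanishes on $\Sigma$, the partition $\{X-\Sigma,\ \Sigma-Y,\ Y\}$ is an *$A_F$ stratification* when $\Sigma-Y$ is smooth and the following hold:

- for the pair $(X-\Sigma,Y)$, every limiting hyperplane at a point of $Y$ contains $TY$;
- for the pair $(X-\Sigma,\Sigma-Y)$, every limiting hyperplane at $x\in\Sigma-Y$ contains $T_x\Sigma$;
- for the pair $(\Sigma-Y,Y)$, every limit at a point of $Y$ of hyperplanes tangent to $\Sigma-Y$ contains $TY$. This is Whitney's condition A.

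The first condition holds at $x\in Y$ exactly when $|\partial F/\partial y_i|/|dF|\to0$ for each $i$ as we approach $x$ in $X-\Sigma$. The next proposition turns it into an equality of ideals.

**Proposition (3.1)**

1) *If $(X-\Sigma,Y)$ satisfies $A_F$ at $0$, then $J_z(F)=I$ off $Y$ in a neighborhood of $0$.*

2) *If $J_z(F)=I$ off $Y$, then $(X-\Sigma,Y)$ satisfies $A_F$ at every point of $Y$.*

**Proof.** 1) The hypothesis gives $|dF|\le2|h|$ on a neighborhood of $0$. Let $x\notin Y$ be a point of this neighborhood. Since $J(F)=I$ at $x$, we have $|g|\le C|dF|\le2C|h|$ near $x$. So $J_z(F)=I$ at $x$, by Lemma 1.1 if $x\in\Sigma$ and trivially otherwise.

2) Let $\pi:B\to X$ be the normalized blowup of $J_z(F)$. The space $B$ is normal of dimension $k+n+1$, and it is finite over $X\times\mathbf P^n$. We use the same letter for a function on $X$ and its pullback to $B$.

Fix $i$ and put $u=\partial F/\partial y_i$. Let $b\in\pi^{-1}(Y)$, and choose among the $h_j$ a generator $s$ of $J_z(F)\mathcal O_B$ near $b$. We will show that
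$$u/s\ \text{ is holomorphic near $b$ and vanishes at $b$.}$$
This suffices, because $|u|/|dF|\le|u/s|$ and $\pi$ is proper.

Let $E$ be any component of $\pi^{-1}(Y)$ of codimension one in $B$. It is finite over $Y\times\mathbf P^n$ and has the same dimension, so $E\to Y$ is generically a submersion. As $B$ is normal, it is smooth at a general point of $E$. At such a point we can therefore choose coordinates $(y,t,w)$ on $B$, with $y$ pulled back from $Y$, such that $E=\{t=0\}$ and $J_z(F)\mathcal O_B=(t^m)$. Writing $\partial_t$ and $\partial_i$ for the derivatives with respect to $t$ and $y_i$ in these coordinates, the chain rule gives
$$\partial_tF=\sum_jh_j\,\partial_tz_j,\qquad u=\partial_iF-\sum_jh_j\,\partial_iz_j .$$
Since $F$ vanishes on $E$, the first equation shows that $t^{m+1}$ divides $F$, and hence $\partial_iF$. Since the $z_j$ vanish on $E$, $t$ divides each $\partial_iz_j$. By the second equation, $t^{m+1}$ divides $u$.

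So $u/s$ has positive order along every such $E$. It is holomorphic off $\pi^{-1}(Y)$, because $u\in J(F)=I=J_z(F)$ there. By normality, $u/s$ is holomorphic near $b$. If $b$ lies on some $E$, then $u/s$ vanishes at $b$ and we are done. This always happens when $d=0$, since then $\pi^{-1}(Y)=\{s=0\}$ near $b$.

If $b$ lies on no such $E$, then $d\geq1$ and $\pi^{-1}(Y)$ has codimension at least two near $b$. The functions $g_j/s$ are holomorphic off $\pi^{-1}(Y)$, so by normality they are holomorphic at $b$. By Lemma 2.1, $u=\sum c_jg_j$ with $c_j\in\mathfrak m_Y$. Hence
$$u/s=\sum_j c_j\,(g_j/s)$$
vanishes at $b$. $\square$

We can now prove Gaffney's theorem. Its two parts are the implications 1) $\Rightarrow$ 3) and 3) $\Rightarrow$ 4) below. We state it at the origin; applied at each point of $Y$, it gives the statement along $Y$.

**Theorem (3.2)** *In the setup of section 2, the following are equivalent:*

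1) *The pair $(X-\Sigma,Y)$ satisfies $A_F$ at $0$.*

2) *$J_z(F)=I$ off $Y$ in a neighborhood of $0$.*

3) *For $y$ near $0$, the multiplicity $e(J(f_y),I_y,0)$ is defined and independent of $y$.*

4) *$\{X-\Sigma,\ \Sigma-Y,\ Y\}$ is an $A_F$ stratification in a neighborhood of $0$.*

**Proof.** Clearly 4) implies 1), and 1) implies 2) by Proposition 3.1.

Assume 2). By Proposition 3.1, the pair $(X-\Sigma,Y)$ satisfies $A_F$ near $0$. If $d=0$, this is 4). If $d\ge1$, Lemma 2.1 shows that $\Sigma-Y$ is smooth and that $(X-\Sigma,\Sigma-Y)$ satisfies $A_F$. It also shows that every hyperplane tangent to $\Sigma-Y$ is a limiting hyperplane. A limit of these at a point of $Y$ is again a limiting hyperplane, so it contains $TY$. Thus 2) implies 4).

It remains to compare 2) and 3). Either one implies that $J(f_0)=I_0$ off the origin. So Theorem 1.3 applies to $J=J_z(F)$, and for $U$ small and $y$ near $0$ it gives
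$$e(J(f_0),I_0,0)-e(J(f_y),I_y,0)=\sum_{z\in U-0}e(J(f_y),I_y,z).$$
By Proposition 1.2, the right side is zero exactly when $J(f_y)=I_y$ on $U-0$. By $(**)$, this means that $J_z(F)=I$ at all points of $y\times(U-0)$. Hence 2) and 3) are equivalent. $\square$
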